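\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,lmodern,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\Bound}{\mathbb{B}}
\newcommand{\Comp}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gm}{\mathcal{G}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bE}{\mathbf{E}}
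\newcommand{\bG}{\mathbf{G}}
\newcommand{\CP}{\mathcal{O}}
\newcommand{\Corr}{\mathfrak{C}}
\newcommand{\defeq}{\mathrel{\vcentcolon=}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\rip}[2]{\langle#1\,|\,#2\rangle}
\newcommand{\lip}[2]{\langle\!\langle#1\,|\,#2\rangle\!\rangle}
\newcommand{\rk}[2]{\lvert#1\rangle\langle#2\rvert}

\begin{document}
\title[A reflector for product systems over arbitrary monoids]{Relative Cuntz--Pimsner algebras and a reflector\\ for product systems over arbitrary monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Meyer and Sehnem described relative Cuntz--Pimsner algebras through a
  reflector onto a bicategory of Hilbert bimodules, and Sehnem extended
  this to quasi-lattice orders.  We construct such a reflector over any
  monoid, and we replace properness of the arrows by a weaker condition,
  which is optimal.  We also prove that the correspondence
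  defining~\(\CP_\infty\) has no colimit in the correspondence bicategory.
\end{abstract}
\maketitle

\section{Introduction}

A product system~\(\E\) is an action of a monoid~\(P\) on a
\(\Cst\)-algebra~\(A\) by correspondences~\(\E_p\).  Together with a
family~\(J\) of ideals~\(J_p\) that act compactly on~\(\E_p\), it is the
input for a relative Cuntz--Pimsner algebra~\(\CP_{J,\E}\), see
\cite{Pimsner,Muhly-Solel,Fowler,Sehnem}.  For \(P=\NN\), Meyer and
Sehnem made the triples \((A,\E,J)\) the objects of a bicategory, with
proper covariant correspondences as arrows.  They proved that the Hilbert
bimodules form a reflective sub-bicategory and that~\(\CP_{J,\E}\) is the
crossed product of the reflection of \((A,\E,J)\), see
\cite[Corollary~4.7]{MS}.  Sehnem~\cite[Section~4]{Sehnem} extended this
to compactly aligned product systems over the positive cone of a
quasi-lattice ordered group.  Her reflector takes values in the
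\emph{simplifiable} product systems of Hilbert bimodules.  This is the
most general earlier result that we know.  Both theorems find the
reflection inside a Fell bundle over a group containing~\(P\), and both
allow only proper arrows.

Here we prove a reflection theorem in which~\(P\) is any monoid and the
arrows need not be proper.  It has one parameter, a set~\(R\) of pairs
\((p,q)\) for which the right ideal \(pP\cap qP\) is finitely generated.
These are the pairs for which Nica covariance is imposed.  The product
systems are assumed to be compactly aligned at the pairs in~\(R\) and
proper at the others.  For \(R=\emptyset\), the theorem says that every
proper product system over every monoid has a reflection into the product
systems of Hilbert bimodules, with no restriction on the arrows.  For
\(R=P\times P\), it says that every compactly aligned product system over
a finitely aligned monoid has a reflection into the simplifiable ones.
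This case contains the two theorems above, and it covers all right LCM
monoids and all finitely generated commutative monoids.  No cancellation
is needed in either case.

Our arrows are the covariant correspondences whose isomorphisms
\(\E_p\otimes\F\cong\F\otimes\Gm_p\) satisfy an analogue of Fowler's
compact alignment~\cite{Fowler}.  This holds if~\(\F\) is proper, as in
\cite{MS,Sehnem,Eryuzlu}, or if~\(\Gm\) is proper, as in~\cite{AM}.
If~\(\F\) comes from a homomorphism to a multiplier algebra, it is the
restricted multiplier condition that Kaliszewski, Quigg and
Robertson~\cite{KQR} use to make Cuntz--Pimsner algebras functorial.

Over a general monoid, the reflection cannot be cut out
of~\(\CP_{J,\E}\): this algebra may vanish although the reflection does
not.  So we represent product systems in \emph{lax} systems of Hilbert
bimodules, whose multiplication maps need not be surjective.  Lax systems
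are closed under infinite products and under passage to multipliers.
Products give the reflection, and multipliers give its universal property
for non-proper arrows.  The main point is that a covariant representation
in a lax system generates a true product system, and that covariance may be
expressed by equations.

Section~\ref{sec:prelim} fixes notation and defines the alignment
conditions.  In Section~\ref{sec:reps}, we build the universal covariant
representation and compare it with the relative Cuntz--Pimsner algebra.
Section~\ref{sec:bicat} introduces the bicategories and translates their
arrows into representations.  The main results,
Theorem~\ref{thm:main} and Corollary~\ref{cor:reflective}, follow in
Section~\ref{sec:reflector}.

Section~\ref{sec:sharp} examines the hypotheses.  An arrow to a
simplifiable system factors through the reflection only if it is compactly
aligned, and the theorem of~\cite{MS} becomes false if all arrows are
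allowed.  Over a right cancellative monoid, that theorem holds without
conditions on the objects if and only if the principal right ideals are
totally ordered.  Finally, we confirm the expectation stated at the end of
\cite[Section~4]{MS} that \(\ell^2(\NN)\colon\CC\leadsto\CC\) has no
colimit.

\section{Preliminaries}
\label{sec:prelim}

This section collects the facts on correspondences and product systems
that we use.  Products and sums of subspaces always denote closed linear
spans.

\subsection{Correspondences and Hilbert bimodules}

A \emph{correspondence} \(\F\colon A\leadsto B\) is a Hilbert
\(B\)-module with a nondegenerate left action
\(\varphi\colon A\to\Bound(\F)\).  It is \emph{proper} if~\(A\) acts by
compact operators.  An element~\(\xi\) of a Hilbert \(A\)-module~\(\E\)
gives an adjointable operator \(T_\xi\colon\F\to\E\otimes_A\F\),
\(\eta\mapsto\xi\otimes\eta\), and
\[
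T_\xi T_\zeta^*=\rk{\xi}{\zeta}\otimes1,\qquad
T_\xi^*T_\zeta=\varphi(\rip{\xi}{\zeta}).
\]
So~\(T_\xi\) is compact once \(\varphi(\rip{\xi}{\xi})\) is.

A \emph{Hilbert bimodule} is a correspondence~\(\Gm\) with a left inner
product satisfying \(\lip{\xi}{\eta}\zeta=\xi\rip{\eta}{\zeta}\).  The
left action maps the \emph{range ideal} \(\lip{\Gm}{\Gm}\) isomorphically
onto \(\Comp(\Gm)\).  A correspondence has at most one such left inner
product, see \cite[Section~2.1]{MS}.

\begin{lem}
  \label{lem:basic}
  Let~\(\Gm\) be a Hilbert \(B\)-bimodule with range ideal~\(I\) and
  let~\(\F\) be a Hilbert \(B\)-module.  Let \(\Bound(\F;I)\) be the
  closed ideal of all \(z\in\Bound(\F)\) with \(z\F\subseteq\F I\).
  \begin{enumerate}
  \item An operator \(z\in\Bound(\F)\) satisfies \(z\otimes1_{\Gm}=0\) if
    and only if it vanishes on~\(\F I\).  The map
    \(z\mapsto z\otimes1_{\Gm}\) is isometric on \(\Bound(\F;I)\).
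  \item The map \(\F I\to\Comp(\Gm,\F\otimes_B\Gm)\),
    \(\eta\mapsto T_\eta\), is an isometric bijection.
  \end{enumerate}
\end{lem}

\begin{proof}
  We have \(z\otimes1=0\) if and only if \(\rip{z\eta}{z\eta}\)
  annihilates~\(\Gm\), or equivalently~\(I\), for all \(\eta\in\F\).  This
  means \(z\F I=0\).  If \(z\in\Bound(\F;I)\) and \(z\otimes1=0\), then we
  apply this to~\(z^*\) and get \(z^*z=0\).  This proves~(1).  The map
  in~(2) takes compact values and is isometric because~\(I\) acts
  faithfully and compactly.  Its range contains
  \(T_{\eta\lip{\zeta}{\zeta'}}=\rk{\eta\otimes\zeta}{\zeta'}\).
\end{proof}

\subsection{Product systems and alignment}

Let~\(P\) be a monoid with unit~\(e\).

\begin{defn}
  A \emph{lax system} over~\(P\) consists of a \(\Cst\)-algebra~\(A\),
  correspondences \(\E_p\colon A\leadsto A\) with \(\E_e=A\), and
  associative multiplication maps \(\E_p\otimes_A\E_q\to\E_{pq}\) that
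  preserve the inner products and are the module actions if \(p=e\) or
  \(q=e\).  It is a \emph{product system} if these maps are surjective,
  and \emph{proper} if all~\(\E_p\) are proper.  A \emph{triple}
  \(\bE=(A,\E,J)\) is a product system with ideals \(J_p\subseteq A\) such
  that the left action~\(\varphi_p\) maps~\(J_p\) into \(\Comp(\E_p)\).
\end{defn}

Systems over~\(\NN\) with non-surjective multiplication maps are studied
in~\cite{MM}.  In a lax system of Hilbert bimodules~\(\Gm\), the Hilbert
sub-bimodule \(\Gm_p\Gm_q\subseteq\Gm_{pq}\) is isomorphic to
\(\Gm_p\otimes\Gm_q\) as a correspondence.  Uniqueness of the left inner
product gives
\begin{equation}
  \label{eq:left}
  \lip{\xi\eta}{\xi'\eta'}=\lip{\xi\lip{\eta}{\eta'}}{\xi'}
  \qquad\text{for }\xi,\xi'\in\Gm_p,\ \eta,\eta'\in\Gm_q.
\end{equation}
If~\(\Gm\) is a product system of Hilbert \(B\)-bimodules, then its range
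ideals \(I_p\defeq\lip{\Gm_p}{\Gm_p}\) therefore satisfy
\begin{equation}
  \label{eq:ideals}
  I_{pq}\subseteq I_p,\qquad I_{pq}\Gm_p=\Gm_pI_q.
\end{equation}
We call \(\bG=(B,\Gm,I)\) with \(I=(I_p)_{p\in P}\) a \emph{bimodule
triple}.

A pair \((p,q)\in P\times P\) is \emph{finitely aligned} if there are
\(n\ge0\) and \(p_i,q_i\in P\) with
\begin{equation}
  \label{eq:generators}
  r_i\defeq pp_i=qq_i,\qquad pP\cap qP=r_1P\cup\dots\cup r_nP.
\end{equation}
The monoid is finitely aligned if all pairs are, compare~\cite{Spielberg}.
A product system~\(\E\) is \emph{compactly aligned at} \((p,q)\) if, for
some choice of such \(p_i,q_i\), the operators
\begin{equation}
  \label{eq:mi}
  m_i\defeq(k\otimes1_{\E_{p_i}})(l\otimes1_{\E_{q_i}})\in\Bound(\E_{r_i}),
  \qquad i=1,\dots,n,
\end{equation}
are compact for all \(k\in\Comp(\E_p)\) and \(l\in\Comp(\E_q)\).

\begin{defn}
  \label{def:aligned}
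  Let \(R\subseteq P\times P\) be a set of finitely aligned pairs.  A
  product system~\(\E\), or a triple \((A,\E,J)\), is
  \emph{\(R\)-aligned} if~\(\E\) is compactly aligned at each
  \((p,q)\in R\), and \(\E_p\) and~\(\E_q\) are proper for each
  \((p,q)\notin R\).  A product system of Hilbert bimodules, or its
  bimodule triple, is \emph{\(R\)-simplifiable} if
  \[
  I_pI_q=\sum_{r\in pP\cap qP}I_r\qquad\text{for all }(p,q)\in R.
  \]
\end{defn}

For \(R=\emptyset\), the first notion means proper and the second is
vacuous.  For the positive cone of a quasi-lattice order and
\(R=P\times P\), they are compact alignment as in~\cite{Fowler} and
simplifiability as in~\cite{Sehnem}.  We fix \(P\) and~\(R\) from now on.

\section{Covariant representations in lax systems of Hilbert bimodules}
\label{sec:reps}

We are going to attach a product system of Hilbert bimodules to each
\(R\)-aligned triple.  It is defined by a universal property for
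representations.

\subsection{Covariance}

Let~\(\E\) be a lax system and let~\(\Hm\) be a lax system of Hilbert
bimodules.  A \emph{representation} \(\tau\colon\E\to\Hm\) is a family of
linear maps \(\E_p\to\Hm_p\) that preserves products and right inner
products and is a \(^*\)-homomorphism for \(p=e\).  If~\(\E\) also
consists of Hilbert bimodules and~\(\tau\) preserves left inner products,
we call~\(\tau\) a \emph{morphism}.  A \(\Cst\)-algebra~\(C\) gives a
constant system \(\Hm_p=C\) with \(\lip{x}{y}=xy^*\), and representations
in it are the usual Toeplitz representations.

Now let~\(\E\) be a product system.  A representation~\(\tau\) induces
\(^*\)-homomorphisms \(\Comp(\E_p)\to\Comp(\Hm_p)\) with
\(\rk{\xi}{\eta}\mapsto\rk{\tau(\xi)}{\tau(\eta)}\), see
\cite[Proposition~2.1]{KQR}.  Hence it induces \(^*\)-homomorphisms
\[
\tau^p\colon\Comp(\E_p)\to\Hm_e,\qquad
\rk{\xi}{\eta}\mapsto\lip{\tau(\xi)}{\tau(\eta)}.
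\]
A check on rank-one operators and elementary tensors gives
\begin{equation}
  \label{eq:action}
  \tau^p(k)\tau(\zeta)=\tau((k\otimes1)\zeta)
  \qquad\text{for }k\in\Comp(\E_p),\ \zeta\in\E_{pq}.
\end{equation}
The \emph{core} \(D=D_\tau\) of~\(\tau\) is the smallest
\(\Cst\)-subalgebra of~\(\Hm_e\) that contains \(\tau(A)\) and is closed
under the operations
\begin{equation}
  \label{eq:operations}
  d\mapsto\rip{\tau(\xi)}{d\tau(\eta)},\qquad
  d\mapsto\lip{\tau(\xi)d}{\tau(\eta)}
  \qquad(q\in P,\ \xi,\eta\in\E_q).
\end{equation}
The subalgebra \(\tau(A)D\tau(A)\) has these properties as well, so it is
equal to~\(D\).  Put
\[
K_p\defeq\tau^p(\Comp(\E_p))\subseteq D,\qquad
X_p\defeq\tau(\E_p)D\subseteq\Hm_p.
\]
Both inner products on~\(X_p\) take values in~\(D\), and
\(\tau(\E_p)X_q=X_{pq}\).  By~\eqref{eq:action}, \(X_r=K_pX_r\) for
\(r\in pP\).  Hence
\begin{equation}
  \label{eq:nested}
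  K_r\subseteq\lip{X_r}{X_r}\subseteq K_pD\qquad\text{for }r\in pP.
\end{equation}

\begin{defn}
  \label{def:covariant}
  Let \((A,\E,J)\) be a triple.  A representation~\(\tau\) of~\(\E\) is
  \emph{covariant} if
  \begin{enumerate}[label=\textup{(C\arabic*)}]
  \item \label{C1}\(\tau(a)=\tau^p(\varphi_p(a))\) for all \(p\in P\) and
    \(a\in J_p\);
  \item \label{C2}\(K_pK_q\subseteq\sum_{r\in pP\cap qP}K_rD\) for all
    \((p,q)\in R\);
  \item \label{C3}\(DX_p\subseteq X_p\) for all \(p\in P\).
  \end{enumerate}
\end{defn}

For a bimodule triple, \ref{C1} says that~\(\tau\) is a morphism.
Condition~\ref{C3} makes each~\(X_p\) a Hilbert \(D\)-bimodule and gives
\(X_pX_q=\tau(\E_p)X_q=X_{pq}\).  Then~\((X_p)\) is a product system of
Hilbert bimodules.  By~\eqref{eq:nested}, its range ideals are
\begin{equation}
  \label{eq:range}
  \lip{X_p}{X_p}=K_pD=DK_p.
\end{equation}

Conditions \ref{C2} and~\ref{C3} assert that certain approximations
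exist, so they need not pass to infinite products.  The next two lemmas
replace them by equations.  \emph{For the rest of this section,
\((A,\E,J)\) is \(R\)-aligned.}  Call \(p\in P\) \emph{exceptional} if
\((q,p)\notin R\) for some~\(q\).  Then~\(\E_p\) is proper, and we may
consider the equations
\begin{equation}
  \label{eq:P}
  \bigl(\tau(a)-\tau^p(\varphi_p(a))\bigr)\,d\,\tau(\xi)=0
  \qquad(p\text{ exceptional},\ a\in A,\ d\in D,\ \xi\in\E_p).
\end{equation}

\begin{lem}
  \label{lem:key}
  Condition~\ref{C2} and the equations~\eqref{eq:P} imply~\ref{C3}.
\end{lem}

\begin{proof}
  We first note that, for \(d\in D\),
  \begin{equation}
    \label{eq:criterion}
    d\tau(\E_p)\subseteq K_p\Hm_p\quad\Longrightarrow\quad
    dX_p\subseteq X_p.
  \end{equation}
  Indeed, the hypothesis gives
  \(d\tau(\zeta)=\lim u_\lambda d\tau(\zeta)\) for \(\zeta\in\E_p\) and an
  approximate unit~\((u_\lambda)\) of~\(K_p\).  And
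  \(K_pd\tau(\zeta)\subseteq X_p\) because
  \(\tau^p(\rk{\xi}{\eta})d\tau(\zeta)
  =\tau(\xi)\rip{\tau(\eta)}{d\tau(\zeta)}\).

  If~\(p\) is exceptional, then \(D=\tau(A)D\) and~\eqref{eq:P} give
  \(D\tau(\E_p)\subseteq K_p\Hm_p\).  So \(DX_p\subseteq X_p\) for
  such~\(p\).

  Let~\(M\) be the set of \(d\in D\) such that \(d\) and~\(d^*\) map
  every~\(X_p\) into itself.  This is a \(\Cst\)-subalgebra containing
  \(\tau(A)\).  It remains to show that it is closed under the
  operations~\eqref{eq:operations}.  Let \(d\in M\), \(\xi,\eta\in\E_q\)
  and
  \[
  d_1\defeq\rip{\tau(\xi)}{d\tau(\eta)},\qquad
  d_2\defeq\lip{\tau(\xi)d}{\tau(\eta)}.
  \]
  Their adjoints have the same form.  So it suffices to prove
  \(d_jX_p\subseteq X_p\) for \(j=1,2\) and all non-exceptional~\(p\).

  View \(T_{\tau(\xi)}^*\) as a bounded map
  \(\Hm_q\Hm_p\cong\Hm_q\otimes\Hm_p\to\Hm_p\).  It maps
  \(X_{qp}=\tau(\E_q)X_p\) into \(\tau(A)X_p=X_p\).  For \(x\in X_p\), the
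  element \(d\tau(\eta)x\) lies in~\(X_{qp}\) because \(d\in M\), and its
  image is~\(d_1x\).  Thus \(d_1X_p\subseteq X_p\).

  We have \(d_2\tau(\eta')=\tau(\xi)d\tau(\rip{\eta}{\eta'})\) for
  \(\eta'\in\E_q\).  So
  \(d_2X_{qs}\subseteq\tau(\xi)dX_s\subseteq X_{qs}\) for all \(s\in P\).
  With~\eqref{eq:nested}, this gives
  \(d_2K_r\subseteq\lip{X_r}{X_r}\subseteq K_pD\) for \(r\in qP\cap pP\).
  Moreover, \(d_2\in d_2K_q\) by~\eqref{eq:action}, and \((q,p)\in R\).
  Hence~\ref{C2} yields
  \[
  d_2K_p\subseteq d_2K_qK_p\subseteq\sum_{r\in qP\cap pP}d_2K_rD
  \subseteq K_pD.
  \]
  So \(d_2\tau(\E_p)=d_2K_p\tau(\E_p)\subseteq K_p\Hm_p\),
  and~\eqref{eq:criterion} applies.
\end{proof}

For each \((p,q)\in R\), fix data~\eqref{eq:generators} for which the
operators~\eqref{eq:mi} are compact.  Given \(k\in\Comp(\E_p)\) and
\(l\in\Comp(\E_q)\), put
\[
x\defeq\tau^p(k)\tau^q(l),\qquad y\defeq xx^*,\qquad
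y_i\defeq\tau^{r_i}(m_im_i^*).
\]
For \(\zeta\in\E_{r_i}\), equation~\eqref{eq:action} gives
\begin{equation}
  \label{eq:annihilate}
  x\tau(\zeta)=\tau(m_i\zeta),\qquad
  x^*\tau(\zeta)=\tau(m_i^*\zeta),\qquad
  (y-y_i)\tau(\zeta)=0.
\end{equation}
Our second family of equations is
\begin{equation}
  \label{eq:N}
  (y-y_1)\dotsm(y-y_n)\,y=0
  \qquad((p,q)\in R,\ k\in\Comp(\E_p),\ l\in\Comp(\E_q)).
\end{equation}

\begin{lem}
  \label{lem:equations}
  A representation satisfies \ref{C2} and~\ref{C3} if and only if it
  satisfies \eqref{eq:P} and~\eqref{eq:N}.
\end{lem}

\begin{proof}
  Assume \ref{C2} and~\ref{C3}.  The element
  \(\tau(a)-\tau^p(\varphi_p(a))\) annihilates \(\tau(\E_p)\) and
  hence~\(X_p\), which contains \(d\tau(\xi)\).  This gives~\eqref{eq:P}.
  By~\eqref{eq:annihilate}, \(y-y_i\) annihilates \(K_{r_i}D\), which is a
  two-sided ideal by~\eqref{eq:range}.  So \((y-y_1)\dotsm(y-y_n)\)
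  annihilates \(\sum_iK_{r_i}D\).  This sum contains~\(y\) by \ref{C2}
  and~\eqref{eq:nested}.  So~\eqref{eq:N} holds.

  Conversely, assume the equations.  We have \(yy_i=y_i^2\)
  by~\eqref{eq:annihilate}.  A telescoping sum and~\eqref{eq:N} give
  \[
  y^{n+1}=\sum_{i=1}^ny^{i-1}y_i(y-y_{i+1})\dotsm(y-y_n)\,y
  \in\sum_{i=1}^nK_{r_i}D.
  \]
  A closed right ideal that contains \((xx^*)^{n+1}\) contains~\(x\).
  This proves~\ref{C2}, and Lemma~\ref{lem:key} gives~\ref{C3}.
\end{proof}

\subsection{The universal covariant representation}

\begin{prop}
  \label{pro:universal}
  There are a product system of Hilbert bimodules
  \(\CP^\bullet=(\CP^p_{J,\E})_{p\in P}\) and a covariant representation
  \(t\colon\E\to\CP^\bullet\) with the following properties.
  \begin{enumerate}
  \item \(\CP^p=t(\E_p)\CP^e\cong\E_p\otimes_A\CP^e\) for all \(p\in P\).
  \item For each lax system of Hilbert bimodules~\(\Hm\), the map
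    \(\rho\mapsto\rho\circ t\) is a bijection from morphisms
    \(\CP^\bullet\to\Hm\) to covariant representations \(\E\to\Hm\).
  \item \(\CP^\bullet\) is \(R\)-simplifiable and \(R\)-aligned.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let \(\tau\colon\E\to\Hm\) be a representation and
  \(\rho\colon\Hm\to\Hm'\) a morphism.  Since~\(\rho\) intertwines the
  operations~\eqref{eq:operations}, minimality of the cores gives
  \(\rho(D_\tau)=D_{\rho\circ\tau}\).  Hence \(\rho\circ\tau\) is
  covariant if~\(\tau\) is.  Minimality also shows that
  \(\rho\circ\tau\) determines~\(\rho\) on~\(D_\tau\), and thus on
  all~\(X_p\).

  We now use Freyd's solution set argument.  A covariant representation
  factors through the subsystem~\((X_p)\) that it generates.  The
  cardinality of this subsystem is bounded in terms of \(P\) and~\(\E\)
  because finite expressions in elements of \(\tau(\E)\) are dense in it.
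  So there is a set of covariant representations
  \(\tau_j\colon\E\to\Hm^j\) such that every covariant representation has
  the form \(\rho\circ\tau_j\) for some~\(j\) and some morphism~\(\rho\).
  The spaces of bounded families \(\prod_j\Hm^j_p\) form a lax system of
  Hilbert bimodules, and the coordinate projections are morphisms.  The
  representation \(t\defeq(\tau_j)_j\) satisfies \ref{C1}, \eqref{eq:P}
  and~\eqref{eq:N} because these equations hold in each coordinate.  So it
  is covariant by Lemma~\ref{lem:equations}.  Let
  \(\CP^p\defeq t(\E_p)D_t\).  This is a product system of Hilbert
  bimodules with properties (1) and~(2).

  By~\eqref{eq:range}, its range ideals satisfy \(I_pI_q=DK_pK_qD\) with
  \(D=D_t\).  So~\ref{C2} and~\eqref{eq:ideals} make it
  \(R\)-simplifiable.  For \((p,q)\in R\), the element \(t^p(k)t^q(l)\)
  acts on~\(\CP^{r_i}\) in the same way as \(t^{r_i}(m_i)\in I_{r_i}\),
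  by~\eqref{eq:annihilate}.  So \(I_pI_q\) acts compactly
  on~\(\CP^{r_i}\), which is compact alignment at \((p,q)\).  If~\(\E_p\)
  is proper, then \(t(a)\) acts on~\(\CP^p\) in the same way as
  \(t^p(\varphi_p(a))\in I_p\).  Since \(D=t(A)D\), it follows
  that~\(\CP^p\) is proper.
\end{proof}

\subsection{Relative Cuntz--Pimsner algebras}

Let~\(\Gm\) be a product system of Hilbert \(B\)-bimodules.  As
in~\cite{AEE}, its \emph{crossed product} \(B\rtimes\Gm\) is the universal
\(\Cst\)-algebra for morphisms from~\(\Gm\) to \(\Cst\)-algebras.  It
exists because morphisms are contractive and defined by algebraic
relations.  By Proposition~\ref{pro:universal},
\[
\CP_{J,\E}\defeq\CP^e_{J,\E}\rtimes\CP^\bullet_{J,\E}
\]
is universal for covariant representations of~\(\E\) in \(\Cst\)-algebras.
We call it the \emph{relative Cuntz--Pimsner algebra}.  The following
examples justify the name.

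\begin{example}
  \label{exa:LCM}
  Let~\(P\) be right LCM, that is, left cancellative with each
  \(pP\cap qP\) empty or of the form~\(rP\).  Let \(R=P\times P\).  No
  element is exceptional, so \ref{C2} implies~\ref{C3}.  Nica covariance
  asks for \(x=0\) if \(pP\cap qP=\emptyset\), and for \(x=\tau^r(m)\)
  with \(m=(k\otimes1)(l\otimes1)\) if \(pP\cap qP=rP\).  This
  implies~\ref{C2}.  Conversely, if \(x\in K_rD\), then
  \(x=\lim\tau^r(u_\lambda)x=\lim\tau^r(u_\lambda m)=\tau^r(m)\) for an
  approximate unit~\((u_\lambda)\) of \(\Comp(\E_r)\).  So~\(\CP_{J,\E}\)
  is the quotient of the Nica--Toeplitz algebra by the relations~\ref{C1}.
  This is the definition in~\cite{Sehnem} for quasi-lattice orders.  For
  \(P=\NN\) and \(J_n=0\) for \(n\neq1\), it is the one
  in~\cite{Muhly-Solel}.
\end{example}

\begin{example}
  Let~\(P\) be arbitrary, \(R=\emptyset\) and \(J_p=A\) for all~\(p\).
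  Then~\ref{C1} implies~\eqref{eq:P}.  So~\(\CP_{J,\E}\) is Fowler's
  Cuntz--Pimsner algebra of the proper product system~\(\E\), which is
  described as a colimit in~\cite{AM}.
\end{example}

\begin{prop}
  \label{pro:embed}
  Let~\(P\) be left cancellative and finitely aligned, and let
  \(R=P\times P\).  Then the canonical maps
  \(\CP^p_{J,\E}\to\CP_{J,\E}\) are isometric.  If~\(P\) is a submonoid of
  a group, then their images are the spectral subspaces, that is, the
  closed spans of the words of degree~\(p\) in the generators and their
  adjoints.
\end{prop}

\begin{proof}
  Write \(\Gm=\CP^\bullet\) and \(B=\CP^e\).  By left cancellation, left
  multiplication defines a representation~\(\lambda\) of~\(\Gm\) by
  adjointable operators on \(\Gm^+\defeq\bigoplus_{r\in P}\Gm_r\).
  Let~\(Q_s\) be the projection onto the summands with \(r\in sP\).  Then
  \(\lambda(\xi)\lambda(\eta)^*=\lambda(\lip{\xi}{\eta})Q_s\) for
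  \(\xi,\eta\in\Gm_s\).  So~\(\lambda\) becomes a morphism modulo the
  ideal~\(N\) of \(\Cst(\lambda(\Gm))\) generated by all
  \(\lambda(b)(1-Q_s)\) with \(b\in I_s\).  For the first claim, it
  suffices to show that \(\lambda(b)\in N\) forces \(b=0\).

  Take an irreducible representation of~\(B\) on a Hilbert space~\(H\).
  Let~\(\Phi\) be the set of \(p\in P\) with \(I_pH\neq0\), that is,
  \(I_pH=H\).  It contains~\(e\).  Since~\(\Gm\) is \(R\)-simplifiable,
  \(\Phi\) is directed for the preorder \(p\le pq\).  For \(p\in\Phi\),
  let \(H_p\defeq\Gm_p^*\otimes_BH\), so that
  \(\Gm_p\otimes_BH_p\cong H\).  For \(z\in\Bound(\Gm^+)\), let
  \(\norm{z}_p\le\norm{z}\) be the norm of the restriction of
  \(z\otimes1_{H_p}\) to \(\Gm_p\otimes_BH_p\).  Then
  \(\norm{\lambda(b)}_p\) is the norm of~\(b\) on~\(H\).  So it is enough
  to prove \(\lim_{p\in\Phi}\norm{z}_p=0\) for \(z\in N\).  The operators
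  with this property form a closed left ideal.  So we may assume
  \(z=\lambda(b)(1-Q_s)w\), where \(b\in I_s\) and~\(w\) is a word in
  \(\lambda(\Gm)\cup\lambda(\Gm)^*\).

  There is a map~\(\sigma\) from a right ideal of~\(P\) to~\(P\) with
  \(\sigma(pq)=\sigma(p)q\), such that \(w\Gm_p\subseteq\Gm_{\sigma(p)}\)
  if \(\sigma(p)\) is defined and \(w\Gm_p=0\) otherwise.  If
  \(\sigma(p_0)\in sP\) for some \(p_0\in\Phi\), then \(z\Gm_p=0\) for all
  \(p\ge p_0\).  Assume that there is no such~\(p_0\), and let
  \(p\in\Phi\) be such that \(r\defeq\sigma(p)\) is defined.  If
  \(rq\in sP\), then \(pq\notin\Phi\), and~\eqref{eq:ideals} gives
  \(I_qH_p=\Gm_p^*\otimes_BI_{pq}H=0\).  Since
  \[
  I_s\Gm_r=I_sI_r\Gm_r=\sum_{q:\,rq\in sP}\Gm_rI_q,
  \]
  the ideal~\(I_s\) annihilates \(\Gm_r\otimes_BH_p\).  So
  \(\norm{z}_p=0\).  This proves the first claim.

  Inside \(B\rtimes\Gm\), we have
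  \(\Gm_p^*\Gm_q=\Gm_p^*I_pI_q\Gm_q\subseteq\sum_i\Gm_{p_i}\Gm_{q_i}^*\)
  with \(p_i,q_i\) as in~\eqref{eq:generators}.  If~\(P\) lies in a group,
  then it follows by induction that each word of degree \(p\in P\) belongs
  to \(\sum_q\Gm_{pq}\Gm_q^*=\sum_q\Gm_pI_q=\Gm_p\).  Conversely,
  \(\Gm_p=t(\E_p)D_t\) is spanned by words of degree~\(p\) in
  \(t(\E)\cup t(\E)^*\).
\end{proof}

So~\(\CP^\bullet_{J,\E}\) agrees with the systems used in \cite{MS}
and~\cite{Sehnem}.  In general, it carries more information
than~\(\CP_{J,\E}\):

\begin{example}
  Let \(P=\{e\}\sqcup\{1,2\}^2\) with \((i,j)(k,l)=(i,l)\).  Let
  \(A=\CC\) and \(\E_{(i,j)}=\CC u_{ij}\) for unit vectors~\(u_{ij}\).  Put
  \(u_{ij}u_{kl}=c_{jk}u_{il}\), where \(c_{22}=-1\) and \(c_{jk}=1\)
  otherwise.  With \(J_p=\CC\), this is a bimodule triple.  For
  \(R=\emptyset\), its covariant representations are its morphisms, so
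  \(\CP^\bullet_{J,\E}=\E\).  In~\(\CP_{J,\E}\), the~\(u_{ij}\) are
  unitaries with \(u_{ij}^2=c_{ji}u_{ij}\).  Thus
  \(u_{11}=u_{12}=u_{21}=1\), and \(u_{12}u_{21}=-u_{11}\) forces
  \(\CP_{J,\E}=0\).
\end{example}

\section{Bicategories of product systems and Hilbert bimodules}
\label{sec:bicat}

We now define the arrows between triples.  Then we describe the arrows to
a bimodule triple as representations in a lax system of multipliers.
Covariant correspondences go back to Schweizer~\cite{Schweizer}.  We use
the version in \cite{MS,Sehnem}, without assuming properness.

\begin{defn}
  \label{def:arrow}
  A \emph{covariant correspondence} \((\F,V)\colon(A,\E,J)\to(B,\Gm,J')\)
  consists of a correspondence \(\F\colon A\leadsto B\) with
  \(J_p\F\subseteq\F J_p'\) for all~\(p\) and isomorphisms of
  correspondences \(V_p\colon\E_p\otimes_A\F\to\F\otimes_B\Gm_p\), such
  that~\(V_e\) is the canonical one and
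  \(V_{pq}=(V_p\otimes1)(1\otimes V_q)\).  It is \emph{proper} if~\(\F\)
  is.  It is \emph{compactly aligned} if
  \[
  V_{\eta,\xi}\defeq T_\eta^*V_pT_\xi\colon\F\to\Gm_p
  \]
  is compact for all \(p\in P\), \(\xi\in\E_p\), \(\eta\in\F\).  A
  \emph{\(2\)-arrow} \((\F,V)\Rightarrow(\F',V')\) is an isomorphism of
  correspondences \(w\colon\F\to\F'\) with
  \((w\otimes1)V_p=V'_p(1\otimes w)\) for all~\(p\).
\end{defn}

The composite \((\F',V')\circ(\F,V)\) is \(\F\otimes\F'\) with the
isomorphisms \(W_p\defeq(1\otimes V'_p)(V_p\otimes1)\).  With the
associators and unitors of the correspondence bicategory, the triples form
a bicategory, exactly as in \cite[Section~3]{MS}.

\begin{lem}
  \label{lem:ca}
  A covariant correspondence \((\F,V)\colon(A,\E,J)\to(B,\Gm,J')\) is
  compactly aligned if~\(\F\) is proper, if~\(\Gm\) is proper, or if
  \((A,\E,J)\) is a bimodule triple.  Composites of compactly aligned
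  covariant correspondences are compactly aligned.
\end{lem}

\begin{proof}
  In the first case~\(T_\xi\) is compact, and in the second
  case~\(T_\eta\) is.  In the third case, write \(\xi=a\xi'\) with
  \(a\in J_p\).  Then \(V_{\eta,\xi}=V_{a^*\eta,\xi'}\),
  and~\(T_{a^*\eta}\) is compact because \(a^*\eta\in\F J'_p\).  For a
  composite, we have
  \begin{equation}
    \label{eq:composite}
    W_{\eta\otimes\eta',\xi}=T_{\eta'}^*V'_p(V_{\eta,\xi}\otimes1_{\F'}).
  \end{equation}
  If we replace~\(V_{\eta,\xi}\) by \(\rk{\zeta}{\theta}\), the right-hand
  side becomes \(V'_{\eta',\zeta}T_\theta^*\), which is compact.  The
  claim follows by linearity and continuity.
\end{proof}

\begin{defn}
  The bicategory~\(\Corr^P_R\) has the \(R\)-aligned triples as objects,
  the compactly aligned covariant correspondences as arrows, and all
  \(2\)-arrows between them.  Let \(\Corr^P_{R,*}\subseteq\Corr^P_R\) be
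  the full sub-bicategory of those objects that are \(R\)-simplifiable
  bimodule triples.
\end{defn}

By Lemma~\ref{lem:ca}, every covariant correspondence between objects
of~\(\Corr^P_{R,*}\), or between objects of~\(\Corr^P_\emptyset\), is an
arrow.

Let \(\bG=(B,\Gm,I)\) be a bimodule triple and let~\(\F\) be a Hilbert
\(B\)-module.  Put
\[
\M_p(\F)\defeq\{x\in\Bound(\F,\F\otimes_B\Gm_p):
T_\eta^*x\in\Comp(\F,\Gm_p)\text{ for all }\eta\in\F\}.
\]
Then \(\M_e(\F)=\Bound(\F)\).  For \(\F=B\), these are the restricted
multipliers used in~\cite{KQR}.

\begin{lem}
  \label{lem:multipliers}
  The spaces \(\M_p(\F)\) form a lax system of Hilbert bimodules.  Its
  product is \(x\cdot y\defeq(x\otimes1)y\), its right inner product is
  \(x^*y\), and \(\lip{x}{y}\) is the unique \(z\in\Bound(\F;I_p)\) with
  \(z\otimes1_{\Gm_p}=xy^*\).
\end{lem}

\begin{proof}
  The spaces are norm closed.  For \(x\in\M_p(\F)\) and \(y\in\M_q(\F)\),
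  we have \(T_\eta^*(x\cdot y)=(T_\eta^*x\otimes1)y\).  This is compact
  because \(T_\eta^*x\) is compact and
  \((\rk{\zeta}{\theta}\otimes1)y=T_\zeta T_\theta^*y\).  So
  \(x\cdot y\in\M_{pq}(\F)\).  The product is associative, and
  \((x\cdot y)^*(x'\cdot y')=y^*(x^*x'\otimes1)y'\).  Thus we have a lax
  system.

  Let \(x,y\in\M_p(\F)\).  The operators \(xy^*T_\eta\) and \(yx^*T_\eta\)
  are compact.  By Lemma~\ref{lem:basic}(2), there are maps
  \(z,z'\colon\F\to\F I_p\) with \(T_{z\eta}=xy^*T_\eta\) and
  \(T_{z'\eta}=yx^*T_\eta\).  The elements \(\rip{\theta}{z\eta}\) and
  \(\rip{z'\theta}{\eta}\) of~\(I_p\) both act on~\(\Gm_p\) as
  \(T_\theta^*xy^*T_\eta\), so they are equal.  Hence~\(z\) is
  adjointable, and \(z\otimes1=xy^*\).  By Lemma~\ref{lem:basic}(1),
  \(z\) is unique, and the axioms of a left inner product may be checked
  after tensoring with~\(1_{\Gm_p}\), where they are clear.  Finally,
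  \(\lip{x}{y}\cdot x'=xy^*x'=x\cdot\rip{y}{x'}\).
\end{proof}

We call a representation \(\tau\colon\E\to\M(\F)\) \emph{nondegenerate} if
\(\tau(\E_p)\F=\F\otimes_B\Gm_p\) for all \(p\in P\).

\begin{prop}
  \label{pro:arrows}
  Let \(\bE=(A,\E,J)\) be any triple.  The formula \(\tau(\xi)=V_pT_\xi\)
  defines a bijection between compactly aligned covariant correspondences
  \(\bE\to\bG\) with underlying Hilbert module~\(\F\) and nondegenerate
  representations \(\tau\colon\E\to\M(\F)\) that satisfy~\ref{C1}.
  If~\(\bE\) is \(R\)-aligned and~\(\bG\) is \(R\)-simplifiable, then
  these representations are covariant.
\end{prop}

\begin{proof}
  A nondegenerate representation gives a nondegenerate left action
  of~\(A\) on~\(\F\) and unitaries
  \(V_p(\xi\otimes\eta)\defeq\tau(\xi)\eta\).  This construction is
  inverse to the one in the statement.  Multiplicativity of~\(\tau\)
  corresponds to \(A\)-linearity of the~\(V_p\) and the formula
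  for~\(V_{pq}\).  Compact alignment says that \(\tau(\xi)\in\M_p(\F)\).
  By Lemma~\ref{lem:multipliers},
  \begin{equation}
    \label{eq:taup}
    \tau^p(k)\in\Bound(\F;I_p),\qquad
    \tau^p(k)\otimes1_{\Gm_p}=V_p(k\otimes1_{\F})V_p^*
  \end{equation}
  for \(k\in\Comp(\E_p)\), and this characterises \(\tau^p(k)\).  In
  particular,
  \begin{equation}
    \label{eq:defect}
    \bigl(\tau(a)-\tau^p(\varphi_p(a))\bigr)\otimes1_{\Gm_p}=0
    \qquad\text{if }\varphi_p(a)\text{ is compact}.
  \end{equation}
  By Lemma~\ref{lem:basic}(1), condition~\ref{C1} is therefore equivalent
  to \(\tau(J_p)\subseteq\Bound(\F;I_p)\), that is, to
  \(J_p\F\subseteq\F I_p\).  This proves the first claim.

  For the second claim we use Lemma~\ref{lem:equations}.
  Equation~\eqref{eq:P} follows from~\eqref{eq:defect}.  Take \(y,y_i\)
  as in~\eqref{eq:N}.  By~\eqref{eq:annihilate} and nondegeneracy,
  \((y-y_i)\otimes1_{\Gm_{r_i}}=0\).  So \(y-y_i\) vanishes
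  on~\(\F I_{r_i}\).  All adjointable operators preserve this submodule.
  Hence \((y-y_1)\dotsm(y-y_n)\) vanishes on
  \(\sum_i\F I_{r_i}=\F I_pI_q\), which contains \(y\F\)
  by~\eqref{eq:taup}.  This proves~\eqref{eq:N}.
\end{proof}

\section{The reflector from product systems to Hilbert bimodules}
\label{sec:reflector}

We first recall the bicategorical terms that we need.  Let~\(\mathcal C\)
be a full sub-bicategory of~\(\mathcal B\).  An arrow
\(\upsilon\colon b\to c\) with~\(c\) in~\(\mathcal C\) is
\emph{universal} if composition with~\(\upsilon\) is an equivalence of
categories \(\mathcal C(c,c')\to\mathcal B(b,c')\) for every~\(c'\)
in~\(\mathcal C\).  We call~\(\mathcal C\) \emph{reflective} if the
inclusion has a left biadjoint, the \emph{reflector}.

\begin{thm}[{\cite[Theorem~9.17]{Fiore}, see also \cite[Section~4]{MS}}]
  \label{thm:Fiore}
  The sub-bicategory~\(\mathcal C\) is reflective if and only if each
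  object~\(b\) of~\(\mathcal B\) has a universal arrow \(b\to c_b\).  Then
  the reflector may be chosen to map \(b\mapsto c_b\).
\end{thm}

Let \(\bE=(A,\E,J)\) be \(R\)-aligned and let~\(L\bE\) be the bimodule
triple of~\(\CP^\bullet_{J,\E}\).  It is an object of~\(\Corr^P_{R,*}\) by
Proposition~\ref{pro:universal}.  The proper correspondence
\(\CP^e\colon A\leadsto\CP^e\) and the isomorphisms
\[
U_p\colon\E_p\otimes_A\CP^e\to\CP^p\cong\CP^e\otimes_{\CP^e}\CP^p,\qquad
\xi\otimes d\mapsto t(\xi)d,
\]
form a proper covariant correspondence
\(\upsilon_{\bE}\colon\bE\to L\bE\), because \(t(J_p)\subseteq I_p\)
by~\ref{C1}.

\begin{thm}
  \label{thm:main}
  Let~\(P\) be a monoid and let~\(R\) be a set of finitely aligned pairs
  in~\(P\).  Let~\(\bE\) be an \(R\)-aligned triple and let~\(\bG\) be an
  \(R\)-simplifiable bimodule triple.  Composition with~\(\upsilon_{\bE}\)
  is an equivalence from the groupoid of all covariant correspondences
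  \(L\bE\to\bG\) to the groupoid of compactly aligned covariant
  correspondences \(\bE\to\bG\).  It restricts to an equivalence between
  the groupoids of proper covariant correspondences.
\end{thm}

\begin{proof}
  Fix a Hilbert \(B\)-module~\(\F\).  By Lemma~\ref{lem:ca} and
  Proposition~\ref{pro:arrows}, the covariant correspondences
  \(L\bE\to\bG\) on~\(\F\) are the nondegenerate morphisms
  \(\rho\colon\CP^\bullet\to\M(\F)\).  By the same proposition, the
  compactly aligned covariant correspondences \(\bE\to\bG\) on~\(\F\) are
  the nondegenerate covariant representations \(\E\to\M(\F)\).  Up to the
  natural isomorphism \(\CP^e\otimes_{\CP^e}\F\cong\F\), composition
  with~\(\upsilon_{\bE}\) is the map \(\rho\mapsto\tau\defeq\rho\circ t\).
  This map is a bijection from morphisms to covariant representations by
  Proposition~\ref{pro:universal}.  Since
  \(t(\E_p)\subseteq\CP^p=t(\E_p)\CP^e\), we have
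  \(\rho(\CP^p)\F=\tau(\E_p)\F\).  So~\(\rho\) is nondegenerate if and
  only if~\(\tau\) is.  Thus our functor is essentially surjective.

  A unitary \(w\colon\F\to\F'\) induces an isomorphism
  \(w_*\colon\M(\F)\to\M(\F')\), \(x\mapsto(w\otimes1)xw^*\).  It is a
  \(2\)-arrow from~\(\rho\) to~\(\rho'\) if and only if
  \(w_*\circ\rho=\rho'\), and a \(2\)-arrow from~\(\tau\) to~\(\tau'\) if
  and only if \(w_*\circ\rho\circ t=\rho'\circ t\).  These conditions are
  equivalent by Proposition~\ref{pro:universal}.  So the functor is fully
  faithful.  Finally, \(t(A)\subseteq\CP^e=t(A)\CP^e\) shows that
  \(\rho(\CP^e)\subseteq\Comp(\F)\) if and only if
  \(\tau(A)\subseteq\Comp(\F)\).
\end{proof}

Theorems \ref{thm:Fiore} and~\ref{thm:main} together give the following.

\begin{cor}
  \label{cor:reflective}
  For every monoid~\(P\) and every set~\(R\) of finitely aligned pairs,
  the sub-bicategory \(\Corr^P_{R,*}\subseteq\Corr^P_R\) is reflective.
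  The reflector maps \((A,\E,J)\) to the bimodule triple
  of~\(\CP^\bullet_{J,\E}\), whose crossed product is~\(\CP_{J,\E}\).  The
  same holds if we keep only the proper arrows in both
  bicategories.\qed
\end{cor}

\begin{rem}
  \label{rem:earlier}
  Let \(R=P\times P\) and keep only proper arrows.  For the positive cone
  of a quasi-lattice order, Corollary~\ref{cor:reflective} is Sehnem's
  theorem, by Example~\ref{exa:LCM} and Proposition~\ref{pro:embed}.  For
  \(P=\NN\), a product system is determined by~\(\E_1\) and a covariant
  correspondence by \((\F,V_1)\).  The triples of~\cite{MS} have a single
  ideal~\(J_1\), and we put \(J_n=0\) for \(n\neq1\).  For arrows between
  bimodule triples, the condition on the range ideals for \(n=1\) implies
  the others: it puts \(\tau(\E_1)\) into \(\M_1(\F)\) and makes~\(\tau\)
  preserve left inner products in degree~\(1\), hence in all degrees
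  by~\eqref{eq:left}.  So Theorem~\ref{thm:main} contains
  \cite[Corollary~4.7]{MS} and extends it to compactly aligned arrows.
\end{rem}

The new arrows also act on relative Cuntz--Pimsner algebras.

\begin{cor}
  An arrow \((\F_0,V)\colon(A,\E,J)\to(A',\E',J')\) in~\(\Corr^P_R\) makes
  \(\F_0\otimes_{A'}\CP_{J',\E'}\) a correspondence
  \(\CP_{J,\E}\leadsto\CP_{J',\E'}\).
\end{cor}

\begin{proof}
  Put \(\Gm=\CP^\bullet_{J',\E'}\), \(B=\Gm_e\), \(C=\CP_{J',\E'}\) and
  \(\F=\F_0\otimes_{A'}B\).  Composing with~\(\upsilon_{(A',\E',J')}\)
  gives a nondegenerate covariant representation \(\E\to\M(\F)\).  So it
  suffices to extend \(z\mapsto z\otimes1\) to a morphism
  \(\M(\F)\to\Bound(\F\otimes_BC)\).  Let
  \(\mu\colon\Gm_p\otimes_BC\to C\) be the isometry given by
  multiplication, and put \(\hat x\defeq(1\otimes\mu)(x\otimes1)\) for
  \(x\in\M_p(\F)\).  The operator
  \(T_\eta^*\hat x=\mu(T_\eta^*x\otimes1)\) is compact because
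  \(T_\eta^*x\) is compact and~\(B\) acts compactly on~\(C\).  So the
  adjoint of the bounded map~\(\hat x\) is defined on the ranges of
  all~\(T_\eta\), and hence everywhere.  The map \(x\mapsto\hat x\)
  clearly preserves products and right inner products.  The operator
  \(\Delta\defeq\hat x\hat y^*-\lip{x}{y}\otimes1\) vanishes on the range
  \(\F I_p\otimes_BC\) of \(1\otimes\mu\), and this contains the range
  of~\(\Delta^*\).  So \(\Delta=0\).
\end{proof}

\section{The role of the hypotheses}
\label{sec:sharp}

We show that neither the condition on arrows nor the conditions on objects
may be omitted.  Then we turn to colimits.

\subsection{Arrows}

By Lemma~\ref{lem:ca}, a covariant correspondence that factors
through~\(\upsilon_{\bE}\) is compactly aligned.  So the class of arrows
in Theorem~\ref{thm:main} cannot be enlarged.  A similar statement holds
for targets that are not bimodule triples.

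\begin{prop}
  Let \(f=(\F,V)\colon\bE\to\bE'\) be a covariant correspondence between
  \(R\)-aligned triples, and assume that
  \(t'\colon A'\to\CP^e_{J',\E'}\) is injective.  There is a covariant
  correspondence \(g\colon L\bE\to L\bE'\) with
  \(g\circ\upsilon_{\bE}\cong\upsilon_{\bE'}\circ f\) if and only if~\(f\)
  is compactly aligned.
\end{prop}

\begin{proof}
  Sufficiency follows from Lemma~\ref{lem:ca} and Theorem~\ref{thm:main}.
  If~\(g\) exists, then \(\upsilon_{\bE'}\circ f\) is compactly aligned.
  Let \(S\defeq V_{\eta,\xi}\) and write \(\eta=\eta_0a\) with
  \(a\in A'\).  By~\eqref{eq:composite}, the operator
  \(U'_p(S\otimes1)=W_{\eta_0\otimes t'(a),\xi}\) is compact.  So
  \(\norm{(u_\lambda S-S)\otimes1}\to0\) for an approximate
  unit~\((u_\lambda)\) of \(\Comp(\E'_p)\).  Tensoring with~\(1\) is
  isometric because~\(t'\) is injective.  Hence~\(S\) is compact.
\end{proof}

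One might hope that some other reflector handles all arrows.  This fails
already over~\(\NN\), where we use the notation of~\cite{MS} as in
Remark~\ref{rem:earlier}.

\begin{prop}
  \label{pro:all-arrows}
  In the bicategory of triples over~\(\NN\) and all covariant
  correspondences, the bimodule triples are not reflective.
\end{prop}

\begin{proof}
  Let \(A=\CC v\oplus\CC w\) and \(\E=\CC\xi\) with \(v\xi=\xi=\xi w\) and
  \(\rip{\xi}{\xi}=w\).  Let \(\bE=(A,\E,0)\).  A covariant correspondence
  \(\bE\to(B,\Gm,I)\) consists of a Hilbert \(B\)-module
  \(\F=\F_v\oplus\F_w\) with \(\F_w\otimes_B\Gm=0\) and a unitary
  \(\F_w\cong\F_v\otimes_B\Gm\).  Let~\(\Comp^+\) be the unitisation of
  \(\Comp(\ell^2)\).  Take \(B=\Comp^+\oplus\CC\), the Hilbert
  \(\Comp^+,\CC\)-bimodule \(\Gm=\ell^2\), and \(\F_v=\Comp^+\),
  \(\F_w=\Gm\).  Then~\(V_{1,\xi}\) is the projection \(\F\to\Gm\).  So
  this covariant correspondence is not compactly aligned.

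  Suppose that \(\omega=(\F,V)\colon\bE\to(B,\Gm,I)\) is a universal
  arrow.  We will show that~\(\omega\) is compactly aligned.  Then so is
  every arrow from~\(\bE\) to a bimodule triple by Lemma~\ref{lem:ca},
  which contradicts the example above.

  Let~\(\mathbf Z\) be the bimodule triple of \(c_0(\NN)\), viewed as a
  Hilbert module over itself with the left action
  \((f\cdot g)(n)=f(n+1)g(n)\).  Its range ideal is \(\{f:f(0)=0\}\).  A
  covariant correspondence \((A',\E',J')\to\mathbf Z\) is a sequence of
  nondegenerate Hilbert space representations~\(H_n\) of~\(A'\) with
  \(J'H_0=0\) and isomorphisms \(\E'\otimes_{A'}H_n\cong H_{n+1}\).  So
  their groupoid is equivalent, through~\(H_0\), to the groupoid of
  nondegenerate representations of \(A'/J'\).  Hence
  \(H\mapsto\F\otimes_BH\) is an equivalence between the groupoids of
  nondegenerate representations of \(B/I\) and of~\(A\).

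  The ideal \(B_w\defeq\rip{\F_w}{\F_w}\) is orthogonal to~\(I\) because
  \(\F_w\otimes_B\Gm=0\).  Each irreducible representation of
  \(\Comp(\F_w)\) has the form \(\F_w\otimes_BH\) for an irreducible
  representation~\(H\) of~\(B\) with \(B_wH=H\).  Then \(IH=0\).  All
  automorphisms of~\(H\) are scalar, so the same holds for
  \(\F\otimes_BH\).  Thus \(\F\otimes_BH\) is irreducible, and it must be
  the character of~\(A\) at~\(w\).  This determines~\(H\) up to
  equivalence.  So \(\Comp(\F_w)\) has at most one irreducible
  representation, of dimension~\(1\), and is \(0\) or~\(\CC\).  Hence~\(w\)
  acts compactly on~\(\F\), and~\(T_\xi\) is compact.  As
  \(\E\otimes_A\E=0\), it follows that~\(\omega\) is compactly aligned.
\end{proof}

\subsection{Objects}

\begin{thm}
  \label{thm:total}
  Let~\(P\) be right cancellative.  The following are equivalent:
  \begin{enumerate}
  \item the bimodule triples are reflective in the bicategory of all
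    triples over~\(P\) and proper covariant correspondences;
  \item for all \(p,q\in P\), we have \(p\in qP\) or \(q\in pP\).
  \end{enumerate}
\end{thm}

\begin{proof}
  Assume~(2) and let \(R=P\times P\).  In~\eqref{eq:generators} we may
  take \(n=1\) with \(p_1=e\) or \(q_1=e\).  So all triples are
  \(R\)-aligned, all bimodule triples are \(R\)-simplifiable, and
  Corollary~\ref{cor:reflective} gives~(1).

  Now let \(p\notin qP\) and \(q\notin pP\).  Let~\(Y\) be the set of
  \(s\in P\) with \(p\in sP\) or \(q\in sP\).  No element of~\(Y\) lies in
  \(pP\cap qP\).  Define \(c\colon Y\to\{0,1,2\}\) to be \(1\)
  on \(Y\cap pP\), \(2\) on \(Y\cap qP\), and~\(0\) elsewhere.  Then
  \(c(e)=0\).  If \(sr\in Y\), then \(s\in Y\), and \(c(s)=c(sr)\) or
  \(c(s)=0\).  Given correspondences \(\Gm_{0j}\colon B_0\leadsto B_j\)
  for \(j=1,2\), put \(\Gm_{jj}\defeq B_j\) for \(j=0,1,2\) and
  \[
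  B\defeq\bigoplus_{s\in Y}B_{c(s)},\qquad
  \Gm_r\defeq\bigoplus_{s:\,sr\in Y}\Gm_{c(s),c(sr)}.
  \]
  The summand of~\(\Gm_r\) at~\(s\) is a correspondence from the summand
  of~\(B\) at~\(s\) to the one at~\(sr\).  The module actions make~\(\Gm\)
  a product system.  If the~\(\Gm_{0j}\) are Hilbert bimodules, then so
  are the~\(\Gm_r\), because \(s\mapsto sr\) is injective.

  Let \(\bE=(A,\E,0)\) arise in this way from \(B_0=B_1=B_2=\CC\) and
  \(\Gm_{0j}=\ell^2\), with basis \((\delta_n)_{n\ge1}\).  Let
  \(\bG=(B,\Gm,I)\) be the bimodule triple that arises when we
  replace~\(B_0\) by~\(\Comp^+\).  For \(n\ge2\), we define a proper
  covariant correspondence \(f_n\colon\bE\to\bG\).  It has \(\F=B\), on
  which~\(A\) acts through the units of the summands.  Its
  isomorphisms~\(V_r\) are the canonical ones, except that they exchange
  \(\delta_2\) and~\(\delta_n\) in each copy of~\(\Gm_{02}\).

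  The summands of \(\E_p\) and~\(\E_q\) at \(s=e\) are copies
  of~\(\ell^2\).  On these, let
  \(k_n\defeq\rk{\delta_n}{\delta_n}\in\Comp(\E_p)\) and
  \(l\defeq\rk{\delta_2}{\delta_1}\in\Comp(\E_q)\).  For a proper
  covariant correspondence \(f=(\F,V)\) from~\(\bE\) to any bimodule
  triple, take~\(\tau\) from Proposition~\ref{pro:arrows} and put
  \[
  \nu_n(f)\defeq\norm{\tau^p(k_n)\tau^q(l)\tau^p(k_1)}.
  \]
  For \(f=f_n\), this product is \(\rk{\delta_n}{\delta_1}\in\Comp^+\).
  So \(\nu_n(f_n)=1\).  For fixed~\(f\), Lemma~\ref{lem:basic}(1)
  and~\eqref{eq:taup} give \(\nu_n(f)=\norm{(k_n\otimes1)z}\) with
  \(z\defeq V_p^*(\tau^q(l)\otimes1)V_p(k_1\otimes1)\).  Here~\(z\) is
  compact because~\(\F\) is proper, and \(k_n\otimes1\to0\) strongly.  So
  \(\nu_n(f)\to0\).  If we compose~\(f\) with an arrow~\(g\) between
  bimodule triples, then each \(\tau^r(k)\) is replaced by
  \(\tau^r(k)\otimes1\), because this operator
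  satisfies~\eqref{eq:taup} for \(g\circ f\).  Thus
  \(\nu_n(g\circ f)\le\nu_n(f)\).  A universal arrow~\(f\) would therefore
  satisfy \(1=\nu_n(f_n)\le\nu_n(f)\to0\).  So there is none, and~(1)
  fails.
\end{proof}

\subsection{Colimits}

Consider the diagram of shape~\(\NN\) generated by
\(\ell^2(\NN)\colon\CC\leadsto\CC\).  A \emph{cone} over it with
vertex~\(C\) is a Hilbert \(C\)-module~\(\F\) with a unitary
\(\ell^2(\NN)\otimes\F\cong\F\).  Equivalently, \(\F\) carries adjointable
isometries \((s_i)_{i\in\NN}\) with \(\sum s_is_i^*=1\) strongly.  The
cone is a \emph{colimit} if, for every \(\Cst\)-algebra~\(C'\), the
functor \(\mathcal K\mapsto\F\otimes_C\mathcal K\) is an equivalence from
the groupoid of correspondences \(C\leadsto C'\) to the groupoid of cones
with vertex~\(C'\), see~\cite{AM}.

\begin{thm}
  \label{thm:colimit}
  This diagram has no colimit in the correspondence bicategory.
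\end{thm}

\begin{proof}
  Suppose that \((C,\F)\) is a colimit.  In any cone, let~\(Q_{k,N}\) be
  the sum of the range projections of \(s_{i_1}\dotsm s_{i_k}\) over all
  \(i_1,\dots,i_k<N\).  For fixed~\(k\), these projections converge
  strongly to~\(1\) as \(N\to\infty\).

  Let~\(\Omega\) be the set of sequences
  \(\omega=(\omega_1,\omega_2,\dots)\) in~\(\NN\) that are
  eventually~\(0\).  The Hilbert space \(H\defeq\ell^2(\ZZ\times\Omega)\)
  with \(S_i\delta_{n,\omega}\defeq\delta_{n+1,i\omega}\) is a cone with
  vertex~\(\CC\).  So we may identify~\(H\) with \(\F\otimes_CK\) for a
  representation~\(K\) of~\(C\).  Let
  \(\delta\defeq\delta_{0,(0,0,\dots)}\).  Choose finitely many
  \(\eta_j\in\F\) and \(\kappa_j\in K\) with
  \(\norm{\delta-\sum_j\eta_j\otimes\kappa_j}<1/2\).  For each \(k\ge1\),
  choose \(N_k\ge1\) with \(\norm{(1-Q_{k,N_k})\eta_j}\le1/k\) for
  all~\(j\).

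  Let~\(W_k\) be the self-adjoint unitary on~\(H\) that acts
  on~\(\delta_{n,\omega}\) by exchanging the values \(0\) and~\(N_k\) in
  the entry~\(\omega_{n+k}\) if \(n+k\ge1\), and trivially otherwise.  Put
  \(S_i^{(k)}\defeq W_kS_iW_k\) and \(S_i^{(\infty)}\defeq S_i\).  If
  \(n+k\ge2\), then \(S_i^{(k)}\) and its adjoint agree with \(S_i\) and
  its adjoint on~\(\delta_{n,\omega}\).  So \(k\mapsto S_i^{(k)}\) is
  \(^*\)-strongly continuous on the compact space
  \(Z\defeq\{1,2,\dots,\infty\}\).  It defines an adjointable isometry on
  the Hilbert \(\mathrm C(Z)\)-module \(\mathrm C(Z,H)\).  By Dini's
  theorem, the range projections of these isometries sum strongly
  to~\(1\).  Thus \(\mathrm C(Z,H)\) is a cone, and
  \(\mathrm C(Z,H)\cong\F\otimes_C\mathcal K\) for a correspondence
  \(\mathcal K\colon C\leadsto\mathrm C(Z)\).

  Evaluation at~\(\infty\) gives an isomorphism of cones
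  \(\F\otimes_C\mathcal K_\infty\cong H=\F\otimes_CK\).  By the colimit
  property, it comes from an isomorphism \(\mathcal K_\infty\cong K\).
  Use this to lift each~\(\kappa_j\) to \(\tilde\kappa_j\in\mathcal K\),
  and let \(h\in\mathrm C(Z,H)\) correspond to
  \(\sum_j\eta_j\otimes\tilde\kappa_j\).  Then
  \(\norm{h(\infty)-\delta}<1/2\), so \(\norm{h(k)-\delta}<1/2\) for
  large~\(k\).  In the fibre at~\(k\), the projection~\(Q_{k,N_k}\)
  annihilates~\(\delta\), because the sequence indexing \(W_k\delta\) has
  \(k\)th entry~\(N_k\).  Computing in this fibre for large~\(k\), we get
  \[
  1=\norm{(1-Q_{k,N_k})\delta}
  \le\frac12+\norm{(1-Q_{k,N_k})h(k)}
  \le\frac12+\frac1k\sum_j\norm{\tilde\kappa_j}.
  \]
  This is a contradiction as \(k\to\infty\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEE} B. Abadie, S. Eilers and R. Exel, \emph{Morita equivalence
  for crossed products by Hilbert \(\Cst\)-bimodules}, Trans. Amer. Math.
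  Soc. \textbf{350} (1998), 3043--3054.

\bibitem{AM} S. Albandik and R. Meyer, \emph{Colimits in the
  correspondence bicategory}, arXiv:1502.07771.

\bibitem{Eryuzlu} M. Ery\"uzl\"u, \emph{Passing \(\Cst\)-correspondence
  relations to the Cuntz--Pimsner algebras}, arXiv:2107.10486.

\bibitem{Fiore} T. M. Fiore, \emph{Pseudo limits, biadjoints, and pseudo
  algebras: categorical foundations of conformal field theory}, Mem. Amer.
  Math. Soc. \textbf{182} (2006), no.~860.

\bibitem{Fowler} N. J. Fowler, \emph{Discrete product systems of Hilbert
  bimodules}, Pacific J. Math. \textbf{204} (2002), 335--375.

\bibitem{KQR} S. Kaliszewski, J. Quigg and D. Robertson,
  \emph{Functoriality of Cuntz--Pimsner correspondence maps},
  arXiv:1204.5820.

\bibitem{MS} R. Meyer and C. F. Sehnem, \emph{A bicategorical
  interpretation for relative Cuntz--Pimsner algebras}, arXiv:1708.03471.

\bibitem{Muhly-Solel} P. S. Muhly and B. Solel, \emph{Tensor algebras over
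  \(\Cst\)-correspondences: representations, dilations, and
  \(\Cst\)-envelopes}, J. Funct. Anal. \textbf{158} (1998), 389--457.

\bibitem{MM} D. Mukherjee and R. Meyer, \emph{\(\Cst\)-algebras for
  partial product systems over~\(\NN\)}, arXiv:1802.07377.

\bibitem{Pimsner} M. V. Pimsner, \emph{A class of \(\Cst\)-algebras
  generalizing both Cuntz--Krieger algebras and crossed products
  by~\(\ZZ\)}, Free probability theory, Fields Inst. Commun. \textbf{12},
  Amer. Math. Soc., 1997, 189--212.

\bibitem{Schweizer} J. Schweizer, \emph{Crossed products by
  \(\Cst\)-correspondences and Cuntz--Pimsner algebras},
  \(\Cst\)-algebras (M\"unster, 1999), Springer, 2000, 203--226.

\bibitem{Sehnem} C. F. Sehnem, \emph{Fell bundles over quasi-lattice
  ordered groups and \(\Cst\)-algebras of compactly aligned product
  systems}, arXiv:2001.00998.

\bibitem{Spielberg} J. Spielberg, \emph{Groupoids and \(\Cst\)-algebras
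  for left cancellative small categories}, Indiana Univ. Math. J.
  \textbf{69} (2020), 1579--1626.

\end{thebibliography}
\end{document}
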